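# Chiral instabilities and the sharp stabilization threshold of driven-dissipative quantum liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study driven Tomonaga-Luttinger liquids whose right and left movers are damped at different rates. For a purely chiral bath, we prove that every mode is unstable under periodic, quasiperiodic, and stationary random drives. For periodic drives, the growth rate and the chiral imbalance are real analytic in all parameters, which rules out a previously reported transition between symmetric and chiral parametric instabilities. Our main result is a necessary and sufficient condition on the two rates for all modes to stay stable under every Galilean-invariant modulation of the Luttinger parameter within a given window. The condition is explicit because the most destabilizing drive is either static or periodic with two steps.

## I. Introduction

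Driving a gapless quantum system usually heats it, and coupling it to a bath is the standard remedy. Tomonaga-Luttinger liquids (TLLs) [1] allow this competition to be studied exactly. Modulating the Luttinger parameter produces parametric resonances [2–4], while jump operators linear in the bosons keep the dynamics solvable [5,6].

Lin, Lapierre, Moosavi, and Ryu [7] combined these ingredients. For periodic drives and equal damping of both chiralities, they derived a stability condition. For a bath coupled only to right movers, they found numerically, with a cosine drive, that the liquid is never stable, and they reported a transition between a symmetric and a chiral parametric instability. They left open both partially asymmetric dissipation and the stabilization of all modes under quasiperiodic or random drives.

Here we address both questions. We first prove the chiral instability for general drives and show that the reported transition is a change of root of a Riccati equation. The tool is the indefinite norm of Krein's stability theory [8], familiar from dissipation-induced instabilities [9] and quadratic bosonic systems [10]. A related static instability was studied in Ref. [11].

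We then find the exact damping needed to withstand every drive in a given window, with no assumption of periodicity, smoothness, or small amplitude. This is a worst-case problem for a switched linear system. Equal rates give a real planar system, for which the worst case is known [12,13]. Unequal rates make the system complex, and hence of real dimension four, where periodic switching need not decide stability in general [14]. For complex $2\times2$ matrices, Bochi and Morris recently proved that it does [15, Theorem 3.10], but that statement does not restrict the form of the periodic law. We show that for the TLL two steps suffice, which reduces the threshold to a maximum over two numbers.

Section II treats the chiral instability, Sec. III the threshold, and Sec. IV the remaining questions. The proofs are in the Supplemental Material.

## II. Chiral instabilities for general drives

### A. Asymmetrically dissipated Tomonaga-Luttinger liquids

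We use the conventions of Ref. [7] and omit zero modes:

$$
H(t)=\sum_{q=1}^\infty q\left[\epsilon_t\,(a_q^\dagger a_q+\bar a_q^\dagger\bar a_q)+\lambda_t\,a_q^\dagger\bar a_q^\dagger+\lambda_t^*\,a_q\bar a_q\right]. \tag{1}
$$

For a TLL with velocity $v_t$ and Luttinger parameter $K_t$, the coupling $\lambda_t$ is real, with $\epsilon_t-\lambda_t=v_tK_t$ and $\epsilon_t+\lambda_t=v_t/K_t$. In this section we also allow complex $\lambda_t$.

The Lindblad jump operators $a_q$ and $a_q^\dagger$ have rates $q\gamma^R_t(\mathfrak n_q^R+1)$ and $q\gamma_t^R\mathfrak n_q^R$, and likewise for the left movers $\bar a_q$. All coefficients are bounded measurable functions of time, and the bath occupations $\mathfrak n_q^{R,L}\ge0$ are uniformly bounded. We define

$$
\sigma_t=\tfrac14(\gamma^R_t+\gamma^L_t),\qquad \delta_t=\tfrac14(\gamma^R_t-\gamma^L_t),
$$

and take $\delta_t\ge0$. The chiral bath of Ref. [7] is the case $\gamma^L_t=0$.

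Let $\Psi=(a_q,\bar a_q^\dagger)^T$ and $C_{ij}=\frac12\langle\{\Psi_i,\Psi_j^\dagger\}\rangle$. The diagonal entries of $C$ are $N^R_q+\frac12$ and $N^L_q+\frac12$, where $N_q^{R,L}$ are the occupations, assumed initially finite. The master equation gives

$$
\dot C=q\left[(G_t-\sigma_t)C+C(G_t-\sigma_t)^\dagger+D_t\right],\qquad
G_t=\begin{pmatrix}-\delta_t-i\epsilon_t&-i\lambda_t\\ i\lambda_t^*&\delta_t+i\epsilon_t\end{pmatrix}, \tag{2}
$$

with $D_t=\operatorname{diag}\big(\gamma_t^R(\mathfrak n_q^R+\frac12),\,\gamma_t^L(\mathfrak n_q^L+\frac12)\big)$. Let $M(t,s)$ be the propagator of $\dot\psi=qG_t\psi$, and set $U(t,s)=e^{-q\int_s^t\sigma}M(t,s)$. Then

$$
C(t)=U(t,0)\,C(0)\,U(t,0)^\dagger+q\int_0^t ds\;U(t,s)\,D_s\,U(t,s)^\dagger . \tag{3}
$$

The matrix $C(0)$ is positive definite in every state, since no state is annihilated by a quadrature operator.

Two consequences of $\dot\psi=qG_t\psi$ are used throughout. The indefinite norm $Q=|\psi_2|^2-|\psi_1|^2$ and the ratio $z=\psi_1/\psi_2$ obey

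$$
\dot Q=2q\delta_t\,|\psi|^2, \tag{4}
$$

$$
\dot z=-q\left[2(\delta_t+i\epsilon_t)z+i\lambda_t+i\lambda_t^*z^2\right]. \tag{5}
$$

### B. Instability and chiral imbalance

We measure the growth of mode $q$ by

$$
\mu_q=\liminf_{t\to\infty}\frac{\ln(N_q^R+N_q^L+1)}{2qt}.
$$

We measure the strength of the drive, averaged over a time $\ell$, by

$$
W_\ell=\liminf_{t\to\infty}\frac1t\int_0^t ds\,\Big|\frac1\ell\int_s^{s+\ell}\lambda\Big|^2 .
$$

We also set $b=\sup_t(2|\delta_t+i\epsilon_t|+|\lambda_t|)$. An overline on a function of time denotes its average over a period.

**Theorem 1.** The following statements hold for every mode and every initial state.

(a) If $\delta_t\ge\delta_0>0$, then for every $\ell>0$,

$$
\mu_q\ge\frac{2\delta_0W_\ell}{(b+2/q\ell)^2}-\frac12\sup_t\gamma_t^L . \tag{6}
$$

(b) Suppose that the coefficients are $T$-periodic and that $\delta_t>0$ almost everywhere. Then (5) has exactly two $T$-periodic solutions on the Riemann sphere. One of them, $z_t$, stays inside the unit circle, and the other stays outside. The eigenvalues of $M(T,0)$ have moduli $e^{\pm q\chi_qT}$, where

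$$
\chi_q=\bar\delta+2\,\overline{\left(\frac{\delta_t|z_t|^2}{1-|z_t|^2}\right)} . \tag{7}
$$

One has $\chi_q>\bar\delta$ unless $\lambda_t=0$ almost everywhere. Both $\chi_q$ and $z_t$, at fixed drive phase, are real analytic in the frequency and in any parameters on which the coefficients depend analytically.

(c) In the setting of (b), the occupations are bounded if $\chi_q<\bar\sigma$. If $\chi_q>\bar\sigma$, then $\mu_q=\chi_q-\bar\sigma$ and

$$
N_q^R(t)/N_q^L(t)-|z_t|^2\to0 . \tag{8}
$$

The proof is in Appendix A.

For a purely chiral bath, $\bar\sigma=\bar\delta$, so every periodic drive with nonzero coupling makes every mode unstable. For aperiodic drives, the average of $\lambda$ over a time $\ell$ converges to $\lambda$ in mean square as $\ell\to0$. Hence $W_\ell>0$ for small $\ell$ for every nonzero continuous quasiperiodic coupling, and almost surely for every nonzero stationary ergodic one. By (6), the growth rate $2q\mu_q$ then increases at least linearly with $q$. The instability also survives a sufficiently small $\gamma^L>0$, as anticipated in Ref. [7].

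The instability is not caused by coupling the bath to bare bosons. Suppose that it couples instead to the instantaneous plasmons $\cosh(\nu_t)a_q+\sinh(\nu_t)\bar a_q^\dagger$, with $\tanh2\nu_t=\lambda_t/\epsilon_t$ and Lipschitz $\nu_t$. In that frame, (2) holds with $\epsilon_t\to v_t$ and $\lambda_t\to i\dot\nu_t/q$. Every nonconstant periodic $K_t$ is therefore unstable under such a chiral bath too.

### C. Absence of a symmetric-to-chiral transition

Reference [7] expresses the Liouvillian spectrum through two numbers $\bar\Lambda_q^\pm$, built from periodic solutions $f^\pm$ of two Riccati equations [its Eqs. (27)–(29)]. It calls the instability chiral when $\operatorname{Im}\bar\Lambda_q^+=-\operatorname{Im}\bar\Lambda_q^-$, and symmetric when the two are equal.

With $\delta_t=\gamma_t/4$, the substitution $z=2if^\pm$ turns those Riccati equations into (5) with $\pm\delta_t$. It also gives

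$$
i\bar\Lambda_q^\pm=\overline{(\pm\delta_t+i\epsilon_t+i\lambda_tz)},
$$

which is the period average of $\dot\psi_2/q\psi_2$. Reversing the sign of $\delta_t$ replaces $G_t$ by $\sigma_xG_t^*\sigma_x$, where $\sigma_x$ is the Pauli matrix. This exchanges the inside and outside of the unit circle and leaves $\chi_q$ unchanged. Theorem 1(b) therefore gives

$$
\operatorname{Im}\bar\Lambda_q^\pm=\begin{cases}\mp\chi_q,&|f^\pm|<\frac12,\\[2pt] \pm\chi_q,&|f^\pm|>\frac12.\end{cases} \tag{9}
$$

This proves the numerical observation of Ref. [7] that $|\operatorname{Im}\bar\Lambda_q^+|=|\operatorname{Im}\bar\Lambda_q^-|>\bar\gamma/4$.

It also shows that the two labels only record which roots were selected. Roots on the same side of the circle give "chiral," and roots on opposite sides give "symmetric." The two roots of each equation never meet, so the proposed order parameter $\operatorname{Im}(\bar\Lambda^+_q+\bar\Lambda_q^-)$ can jump only if the selection changes. Such a change merely permutes the integer labels of the spectrum, modulo $i\omega$ with $\omega=2\pi/T$.

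The physical growth rate and the imbalance (8) are analytic for all $\gamma>0$. The growing state always contains more left movers than right movers, and there is no transition within the unstable region.

## III. Stabilization of all modes

### A. Sharp threshold

We now ask which constant rates $\gamma^R$ and $\gamma^L$ protect the liquid against an unknown drive. We take a Galilean-invariant liquid, $v_tK_t=v_0$, which includes the Hamiltonians used in the numerics of Ref. [7]. The drive is then the single function

$$
c_t=\epsilon_t+\lambda_t=v_0/K_t^2 .
$$

A drive is *admissible* if it is measurable and takes values in a fixed window $[c_-,c_+]$, with $0<c_-<c_+$.

The eigenvalues of $G$ at the two edges of the window are $\pm k_+$ and $\pm k_-$, where

$$
k_\pm=\sqrt{(\delta+iv_0)(\delta+ic_\pm)},\qquad\operatorname{Re}k_\pm>0 .
$$

Consider the two-step drive that alternates between $c_+$ for a time $\tau_+/q$ and $c_-$ for a time $\tau_-/q$. Half the trace of its one-period propagator is

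$$
F=\cosh(k_+\tau_+)\cosh(k_-\tau_-)+\frac12\Big(\frac{k_+}{k_-}+\frac{k_-}{k_+}\Big)\sinh(k_+\tau_+)\sinh(k_-\tau_-).
$$

Define

$$
\chi_*=\sup_{\substack{\tau_\pm\ge0\\ \tau_++\tau_->0}}\frac{|\operatorname{Re}\operatorname{arcosh}F|}{\tau_++\tau_-}. \tag{10}
$$

Static drives correspond to $\tau_+=0$ or $\tau_-=0$.

**Theorem 2.** Let $0<\gamma^R-\gamma^L\le4v_0$. The supremum (10) is attained, and there is a constant $\kappa$ such that

$$
\|M(t,s)\|\le\kappa\,e^{q\chi_*(t-s)} \tag{11}
$$

for all modes, all admissible drives, and all $t\ge s$. The occupations of all modes remain bounded under all admissible drives if and only if

$$
\boxed{\;\gamma^R+\gamma^L>4\chi_*\;} \tag{12}
$$

If (12) fails, then for any given $q$ the maximizing drive makes that mode diverge from every initial state. The divergence is exponential if $\gamma^R+\gamma^L<4\chi_*$, and at least linear at equality.

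The substance of the theorem is the bound (11) together with attainment, proved in Appendices B and C. The remaining statements follow from (3). When $\sigma>\chi_*$,

$$
\|C(t)\|\le\kappa^2\left[e^{-2q(\sigma-\chi_*)t}\|C(0)\|+\frac{\sup\|D\|}{2(\sigma-\chi_*)}\right],
$$

so the late-time occupations are bounded uniformly in the momentum and the drive.

When $\sigma<\chi_*$, the first term of (3) grows exponentially under the maximizing drive. When $\sigma=\chi_*$, the norm $\|U(t,s)\|$ is bounded below under that drive. Since $\chi_*>\delta$ by Theorem 1(b), both rates are then positive, so $D$ is uniformly positive definite and the second term of (3) grows at least linearly.

Thus no quasiperiodic, random, or adaptively chosen drive is more destabilizing than the worst two-step drive. The case $\gamma^L>\gamma^R$ follows by exchanging the chiralities.

### B. Closed-form limits

Both static and genuinely two-step maximizers occur. The following results are derived in Appendix D.

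*Narrow windows.* Let $c_*$ be either $c_+$, if $c_+>v_0$, or $c_-$, if $c_-<v_0$. Let $k_*$, $\epsilon_*$, and $\lambda_*$ be the corresponding values, and set $n_*=k_*/(\delta+iv_0)$ and $\rho=|\operatorname{Im}n_*|/|n_*|$. If

$$
c_+-c_-\le\frac{4\rho\,|n_*|\operatorname{Re}k_*}{(1+\rho)^2}, \tag{13}
$$

then the static drive $c_*$ is the worst one, and (12) becomes

$$
\gamma^R\gamma^L\left[1+\frac{16\epsilon_*^2}{(\gamma^R+\gamma^L)^2}\right]>4\lambda_*^2 . \tag{14}
$$

*Weak drives.* For the window $|\lambda_t|\le\lambda_0$ with $\delta,\lambda_0\ll v_0$,

$$
\chi_*=\sqrt{\delta^2+4\lambda_0^2/\pi^2}+O\!\left(\frac{\delta^2+\lambda_0^2}{v_0}\right). \tag{15}
$$

Static drives give only $\delta$ to this order, so a resonant two-step drive is worse when $\delta$ and $\lambda_0$ are small and comparable. To leading order the threshold is then

$$
\gamma^R\gamma^L>16\lambda_0^2/\pi^2 .
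$$

It is set by the product of the rates, so the weaker bath is the bottleneck.

## IV. Conclusion

We have shown that a purely chiral bath destabilizes every mode of a driven TLL under periodic, quasiperiodic, and stationary random drives. For periodic drives, this instability forms a single analytic regime. With both chiralities damped, Eq. (12) is the exact condition for stability against all drives in a window.

Theorem 2 assumes constant rates, Galilean invariance, and $|\gamma^R-\gamma^L|\le4v_0$. The last restriction covers the weak-damping regime in which a Lindblad description is normally justified. We have not determined the worst drive beyond it, or when $v_t$ and $K_t$ vary independently. Equation (12) is a worst-case threshold, and a particular drive may need less damping. Spatially local baths, which couple different momenta, also remain open.

# Supplemental Material

## Appendix A: Proof of Theorem 1

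**Part (a).** Start from $\psi(0)=(0,1)^T$. By (4), $Q$ stays positive, so $|z|<1$ and

$$
\frac{d}{dt}\ln Q=2q\delta_t\frac{1+|z|^2}{1-|z|^2}\ge2q\delta_t(1+2|z|^2). \tag{S1}
$$

Since $C(0)>0$, Eq. (3) gives $\operatorname{tr}C(t)\ge\text{const}\cdot e^{-2q\int_0^t\sigma}Q(t)$ with a positive constant. Using $\sigma-\delta=\gamma^L/2$,

$$
\mu_q\ge2\delta_0\liminf_{t\to\infty}\frac1t\int_0^t|z|^2-\frac12\sup\gamma^L .
$$

Integrating (5) over $[s,s+\ell]$ and using $|z|<1$ gives

$$
\Big|\frac1\ell\int_s^{s+\ell}\lambda\Big|\le\frac{|z_s|+|z_{s+\ell}|}{q\ell}+\frac b\ell\int_s^{s+\ell}|z| .
$$

By Minkowski's inequality, the $L^2[0,t]$ norm of the left side is at most $(b+2/q\ell)\|z\|_{L^2[0,t+\ell]}$. This proves (6).

**Part (b).** By (4), $Q(T)>Q(0)$ for every nonzero solution. The Möbius map induced by $M(T,0)$ therefore sends the closed unit disk into the open disk, where it has a fixed point.

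The corresponding eigenvector has $Q>0$ at all times. Its eigenvalue has squared modulus $Q(T)/Q(0)>1$, and integrating the equality in (S1) gives (7).

Since $\det M=1$, the other eigenvalue has modulus less than one. The inequality $Q(T)>Q(0)$ then forces its eigenvector to have $Q<0$. The same argument applies with any initial time.

If $\chi_q=\bar\delta$, then $z_t\equiv0$, and (5) gives $\lambda_t=0$ almost everywhere.

After rescaling time to the drive phase, $M(T,0)$ is analytic in the parameters. Its eigenvalues are simple and have distinct moduli, so the dominant eigenvalue and its eigenvector are analytic as well.

**Part (c).** Put $\mu=\chi_q-\bar\sigma$. Floquet's theorem gives

$$
U(t,s)=e^{q\mu(t-s)}\left[u_t\tilde u_s+O\big(e^{-2q\chi_q(t-s)}\big)\right].
$$

Here $u_t\propto(z_t,1)^T$ is a column, $\tilde u_s$ is a row, and their norms are bounded above and away from zero.

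If $\mu<0$, then (3) is bounded. If $\mu>0$, dominated convergence in (3) gives $e^{-2q\mu t}C(t)-\alpha\,u_tu_t^\dagger\to0$, where

$$
\alpha=\tilde u_0C(0)\tilde u_0^\dagger+q\int_0^\infty ds\,e^{-2q\mu s}\,\tilde u_sD_s\tilde u_s^\dagger>0 .
$$

This yields the growth rate and (8). ∎

## Appendix B: Construction of an extremal drive

This appendix adapts ideas from the theory of extremal norms and limit semigroups [16,17]. We include all the arguments needed.

Rescaling time preserves admissibility, so we set $q=1$. In the variables $x=\psi_1+\psi_2$ and $y=\psi_2-\psi_1$, with $\zeta=\delta+iv_0$, the generator is

$$
G(c)=\begin{pmatrix}0&\zeta\\ \delta+ic&0\end{pmatrix},\qquad Q=\operatorname{Re}(x^*y).
$$

Let $\phi(t)$ be the supremum of $\|M(t,0)\|$ over admissible drives. It is submultiplicative, so $\chi=\lim_{t\to\infty}t^{-1}\ln\phi(t)$ exists and $\phi(t)\ge e^{\chi t}$. Clearly $\chi\ge\chi_*>\delta$.

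Define $\hat M(t,s)=e^{-\chi(t-s)}M(t,s)$. Let $\mathcal S$ be the closure of the set of all these matrices, over admissible drives and $t\ge s$. It is a semigroup. We will show that $\mathcal S$ is bounded and that a static or two-step drive attains $\chi$. Together, these facts give $\chi=\chi_*$, attainment in (10), and the bound (11).

### 1. Boundedness

The vectors with bounded $\mathcal S$-orbit form a subspace invariant under $G(c_+)$ and $G(c_-)$. These matrices have no common eigenvector: the only eigenvector of their difference is $(0,1)^T$, which is an eigenvector of neither. The subspace is therefore $\{0\}$ or $\mathbb C^2$.

Suppose it is $\{0\}$. By compactness of the unit sphere, there are finitely many $\hat M$ such that every vector is at least doubled in length by one of them. Composing them makes $e^{-\chi t}\phi(t)$ grow exponentially along a sequence of times, contrary to the definition of $\chi$.

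Hence $\|S\|\le\kappa$ on $\mathcal S$ for some $\kappa$. Every element of a bounded semigroup has spectral radius at most one, so

$$
|\operatorname{tr}S|\le1\quad\text{for all }S\in\mathcal S\text{ with }\det S=0 . \tag{S2}
$$

### 2. Time reversal and projectors

The operation $X^\sharp=\sigma_xX^T\sigma_x$ reverses products and fixes every $G(c)$. It maps a propagator to that of the time-reversed drive, so $\mathcal S^\sharp=\mathcal S$.

Let $\mathcal P$ be the set of rank-one projectors in $\mathcal S$. Each $P\in\mathcal P$ has the form

$$
P=\frac1{n+m}\begin{pmatrix}1\\ n\end{pmatrix}\begin{pmatrix}m&1\end{pmatrix},\qquad\operatorname{Re}n>0,\quad\operatorname{Re}m>0, \tag{S3}
$$

and $\sharp$ exchanges $n$ and $m$.

To see this, note that $\det\hat M(t,0)=e^{-2\chi t}$, so $P$ is a limit of propagators of diverging duration. Choose $\psi$ with $Q(\psi)>0$ and $P\psi\neq0$. Integrating (4) over the last unit of time shows that the final vector $\psi'$ satisfies $Q(\psi')\ge\eta|\psi'|^2$, with $\eta>0$ independent of the drive. Hence $Q(P\psi)>0$, which means that $n$ is finite with $\operatorname{Re}n>0$. Applying this to $P^\sharp$ gives the same for $m$.

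Applying (S2) to the product of two elements of $\mathcal P$ gives the key inequality

$$
|n_1+m_2|\,|n_2+m_1|\le|n_1+m_1|\,|n_2+m_2| . \tag{S4}
$$

### 3. Extremal paths

Consider an admissible drive on an interval, together with projectors $P_t\in\mathcal P$. We call this an *extremal path* if, for all $s\le t$,

$$
P_t=M(t,s)P_sM(t,s)^{-1},\qquad P_s\hat M(t,s)^{-1}\in\mathcal S . \tag{S5}
$$

The identity $P_s\hat M^{-1}=\hat M^{-1}P_t=P_s\hat M^{-1}P_t$ shows that extremal paths can be concatenated. It also shows that they can be *reversed*, by reversing time and applying $\sharp$. They have two further properties.

* **(E1)** If the drive is constant on a half-line, that static drive attains $\chi$. Indeed, (S5) gives $1\le\|P_s\|\le\kappa\|\hat M(t,s)\|$.
* **(E2)** If $P_t=P_s$ for some $t>s$, the periodic repetition of the drive on $[s,t]$ attains $\chi$. Indeed, $M(t,s)P_s=\beta P_s$ for some eigenvalue $\beta$, and (S2) applied to (S5) gives $|\beta|\ge e^{\chi(t-s)}$.

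**Lemma 1.** There is an extremal path defined for all real times.

*Proof.* The admissible drives form a weak-$*$ compact set. Since $G$ is affine in $c$, weak-$*$ convergence of drives implies locally uniform convergence of propagators.

For each $T$, choose a drive with $\|\hat M(T,0)\|\ge\frac12$. Then $\|\hat M(t,0)\|\ge1/2\kappa$ for $0\le t\le T$. A limit of these drives as $T\to\infty$ satisfies this bound for all $t\ge0$.

For this drive there are a basis vector $e$ and times $t_j$, with $T_j=t_{j+1}-t_j\to\infty$, such that $\hat M(t_j,0)e\to\psi_*\neq0$. Along a subsequence, $N_j=\hat M(t_{j+1},t_j)$ converges to some $P\in\mathcal S$. Since $P\psi_*=\psi_*$ and $\det P=0$, we have $P\in\mathcal P$.

Shift the piece of the drive on $[t_j,t_{j+1}]$ to start at zero, extend it periodically to $\mathbb R$, and call its propagator $M_j$. Pass to a weak-$*$ limit of these periodic drives. From now on $M$ denotes the propagator of the limit, and $P_t=M(t,0)PM(t,0)^{-1}$.

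For $s\le t$ and large $j$, periodicity gives

$$
\hat M_j(s+T_j,t)=M_j(s,0)\,N_j\,M_j(s,0)^{-1}\,\hat M_j(t,s)^{-1}.
$$

The left side lies in $\mathcal S$, and the right side converges to $P_s\hat M(t,s)^{-1}$. This is (S5), and the case $t=s$ gives $P_s\in\mathcal P$. ∎

### 4. Maximum principle

Apply (S2) to $P_te^{u[G(c)-\chi]}$ and let $u\downarrow0$. This gives $\operatorname{Re}\operatorname{tr}[P_tG(c)]\le\chi$ for all $c\in[c_-,c_+]$.

Next apply (S2) to $P_t\hat M(t+u,t)^{-1}$. At every Lebesgue point of the drive, this gives $\operatorname{Re}\operatorname{tr}[P_tG(c_t)]\ge\chi$.

Thus $c_t$ almost everywhere maximizes

$$
\operatorname{Re}\operatorname{tr}[P_tG(c)]=\operatorname{Re}\frac{\zeta nm+\delta}{n+m}+\frac{c\,h}{|n+m|^2},\qquad h=\operatorname{Im}(n+m). \tag{S6}
$$

By continuity, the maximum equals $\chi$ at every time. In particular, up to a null set, $c_t=c_+$ where $h_t>0$ and $c_t=c_-$ where $h_t<0$.

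Finally, $\dot P=[G,P]$ reads

$$
\dot n=\delta+ic_t-\zeta n^2,\qquad\dot m=-(\delta+ic_t-\zeta m^2). \tag{S7}
$$

The drive cancels in $\dot n+\dot m$, so $h_t$ is continuously differentiable.

## Appendix C: Reduction to two steps

We compare the extremal path of Lemma 1 with its own time reverse. The argument is in the spirit of the crossing lemmas of Aubry–Mather theory [18]. Write $r=\operatorname{Re}n$ and $\tilde r=\operatorname{Re}m$, and call a projector *degenerate* if $h=0$ and $n=m$.

### 1. Geometry of the switching points

**Lemma 2.** Let $P_1,P_2\in\mathcal P$ with $h_2=0$.

(i) If $h_1\ge0$, then $n_1$ does not lie on the open vertical ray below $n_2$. If $h_1\le0$, it does not lie on the open vertical ray above $n_2$.

(ii) If $h_1=0$, then $(r_1-r_2)(\tilde r_1-\tilde r_2)\le0$, with equality only if $\operatorname{Im}n_1=\operatorname{Im}n_2$.

(iii) At a nondegenerate zero of $h_t$, the derivative $\dot h$ is nonzero and has the sign of $\tilde r-r$.

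*Proof.* (i) Suppose that $h_1\ge0$ and $n_1=n_2-iu$ with $u>0$. Then

$$
|n_2+m_1|=|n_1+m_1+iu|>|n_1+m_1|,\qquad |n_1+m_2|=|n_2+m_2-iu|>|n_2+m_2| ,
$$

which contradicts (S4). The other case is the same with $u<0$.

(ii) With $d=\operatorname{Im}(n_1-n_2)$, inequality (S4) reads

$$
[(r_1+\tilde r_2)^2+d^2]\,[(r_2+\tilde r_1)^2+d^2]\le(r_1+\tilde r_1)^2(r_2+\tilde r_2)^2 .
$$

All the real parts are positive, and

$$
(r_1+\tilde r_2)(r_2+\tilde r_1)-(r_1+\tilde r_1)(r_2+\tilde r_2)=(r_1-r_2)(\tilde r_1-\tilde r_2).
$$

The claim follows.

(iii) Put $w=(m-n)/(m+n)\neq0$. Inequality (S4) for the pair $P,P^\sharp$ gives $|1-w^2|\le1$. Hence $2\operatorname{Re}w^2\ge|w|^4>0$, that is, $|\operatorname{Re}w|>|\operatorname{Im}w|$. At a zero of $h$, the sum $n+m$ is real and positive, and (S7) gives

$$
\dot h=(n+m)^2\,(v_0\operatorname{Re}w+\delta\operatorname{Im}w).
$$

Since $\delta\le v_0$, this is nonzero and has the sign of $\operatorname{Re}w$, which is that of $\tilde r-r$. ∎

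Part (iii) is the only place where $\gamma^R-\gamma^L\le4v_0$ is used.

**Lemma 3.** The zeros of $h_t$ are isolated.

*Proof.* Nondegenerate zeros are simple by Lemma 2(iii).

At a degenerate zero, $n=m=r$, and (S6) gives $\chi=\delta(r+1/r)/2$. Since $\chi>\delta$, we have $r\neq1$. By (S7), the derivative of $\tilde r-r$ is the continuous function $\operatorname{Re}[\zeta(n^2+m^2)]-2\delta$. At this zero it equals $2\delta(r^2-1)\neq0$.

Thus $\tilde r-r$ has a fixed nonzero sign on a short interval on each side. By Lemma 2(iii), all zeros in one such interval are simple and have slopes of the same sign. Consecutive simple zeros have slopes of opposite sign, so each interval contains at most one zero. ∎

### 2. Each step is symmetric under time reversal

**Lemma 4.** If $0$ and $\tau$ are consecutive zeros of $h_t$ and both are nondegenerate, then $P_\tau=P_0^\sharp$.

*Proof.* We treat $h>0$ on $(0,\tau)$, so that $c_t=c_+$ there. For $h<0$, reverse the inequalities and use upward rays.

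We first show that the planar arcs $\Gamma=\{n_t\}$ and $\tilde\Gamma=\{m_t\}$, with $0\le t\le\tau$, intersect. Lemma 2(iii) gives $r_0<\tilde r_0$ and $\tilde r_\tau<r_\tau$. Lemma 2(ii), applied to $P_0$ and $P_\tau^\sharp$, gives

$$
(r_0-\tilde r_\tau)(\tilde r_0-r_\tau)\le0 .
$$

If equality holds, then $\operatorname{Im}n_0=\operatorname{Im}m_\tau$, and hence also $\operatorname{Im}m_0=\operatorname{Im}n_\tau$. So $n_0=m_\tau$ or $m_0=n_\tau$, and the arcs meet. Otherwise,

$$
r_0<\tilde r_\tau<r_\tau<\tilde r_0\qquad\text{or}\qquad\tilde r_\tau<r_0<\tilde r_0<r_\tau .
$$

In both cases the real parts of the endpoints of $\Gamma$ and $\tilde\Gamma$ alternate.

Extend each of the four endpoints vertically down to a horizontal line lying below both arcs. This gives two paths in a closed half-plane with alternating endpoints on its boundary, and such paths must meet. The four added segments are mutually disjoint. Lemma 2(i) applies to both $P_t$ and $P_t^\sharp$, so these segments meet neither arc below their starting points. Hence $\Gamma$ meets $\tilde\Gamma$.

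We therefore have $n_{t_1}=m_{t_2}$ for some $t_1,t_2\in[0,\tau]$. Put $t_0=t_1+t_2$. By (S7), $n_t$ and $m_{t_0-t}$ solve the same autonomous equation. They thus agree on $J=[0,\tau]\cap[t_0-\tau,t_0]$. This interval is invariant under $t\mapsto t_0-t$, so

$$
P_{t_0-t}=P_t^\sharp\qquad(t\in J).
$$

If $t_0\le\tau$, then $h_{t_0}=h_0=0$, so $t_0$ is $0$ or $\tau$. The value $0$ would make $P_0$ degenerate. If $t_0\ge\tau$, then $h_{t_0-\tau}=h_\tau=0$, so $t_0$ is $\tau$ or $2\tau$. The value $2\tau$ would make $P_\tau$ degenerate. Hence $t_0=\tau$, which proves the claim. ∎

### 3. Closing the loop

If $h_t$ has no zeros on some half-line, the drive is constant there, and (E1) shows that a static drive attains $\chi$. Otherwise, by Lemma 3, the zeros divide $\mathbb R$ into bounded intervals of constant drive.

If two consecutive zeros are both degenerate, Lemma 2(ii) gives $(r_1-r_2)^2\le0$, so their projectors coincide. By (E2), a static drive again attains $\chi$.

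In the remaining case there is a nondegenerate zero, with projector $P$. There $h$ changes sign, so the two adjacent intervals carry opposite edge values of the drive.

By Lemma 4, the interval leaving $P$ ends either at $P^\sharp$ or at a degenerate projector. A degenerate projector is fixed by $\sharp$, so in the latter case we may append the reversed interval. Either way, we obtain an extremal path of constant drive from $P$ to $P^\sharp$.

The same argument for the interval arriving at $P$ gives an extremal path from $P^\sharp$ to $P$, with the other edge value. The concatenation is a closed extremal path with two steps, and by (E2) it attains $\chi$. This completes the proof of Theorem 2. ∎

## Appendix D: Derivation of the closed-form limits

**Narrow windows.** For any solution and any admissible drive, set $n=y/x$ and $\xi=(n-n_*)/(n+n_*)$. Then

$$
\dot\xi=-2k_*\xi+i(c_t-c_*)\frac{(1-\xi)^2}{2n_*}.
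$$

Condition (13) makes the disk $|\xi|\le\rho$ forward invariant. In this disk, $|\arg(1-\xi)|\le|\arg n_*|<\pi/4$. Since $n+n_*=2n_*/(1-\xi)$, the quantity $\operatorname{Im}(n+n_*)$ either vanishes or has the sign of $\arg n_*$, which is that of $c_*-v_0$. Therefore

$$
\frac d{dt}\ln|y+n_*x|=\operatorname{Re}k_*+(c_t-c_*)\frac{\operatorname{Im}(n+n_*)}{|n+n_*|^2}\le\operatorname{Re}k_* .
$$

We also have $|y-n_*x|\le\rho|y+n_*x|$. An open set of initial vectors thus grows at most as $e^{t\operatorname{Re}k_*}$, uniformly in the drive, and so $\chi_*=\operatorname{Re}k_*$.

Finally, $\operatorname{Re}k_*<\sigma$ is equivalent to $\operatorname{Re}k_*^2<\sigma^2-(\operatorname{Im}k_*^2)^2/4\sigma^2$. Inserting $k_*^2=(\delta+i\epsilon_*)^2+\lambda_*^2$ and $\sigma^2-\delta^2=\gamma^R\gamma^L/4$ gives (14).

**Weak drives.** Return to the variables $(\psi_1,\psi_2)$, with $\epsilon_t=v_0+\lambda_t$, and let $T_0=\pi/v_0$. The first-order Dyson expansion about $\operatorname{diag}(-iv_0,iv_0)$ gives, uniformly in the drive,

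$$
-M(T_0,0)=1+T_0\begin{pmatrix}-\delta-i\bar\lambda&-i\hat\lambda\\ i\hat\lambda^*&\delta+i\bar\lambda\end{pmatrix}+O\big(T_0^2(\delta^2+\lambda_0^2)\big).
$$

Here $\bar\lambda$ and $\hat\lambda$ are the averages of $\lambda_t$ and $\lambda_te^{2iv_0t}$ over $[0,T_0]$.

The Hermitian part of the displayed matrix has eigenvalues $\pm(\delta^2+|\hat\lambda|^2)^{1/2}$. Moreover, $|\hat\lambda|\le2\lambda_0/\pi$, because the average of $|\cos|$ is $2/\pi$. Bounding the norm over successive intervals of length $T_0$ gives the upper bound in (15).

The drive $\lambda_t=\lambda_0\operatorname{sgn}\cos(2v_0t)$ has $\bar\lambda=0$ and $|\hat\lambda|=2\lambda_0/\pi$. The displayed matrix is then Hermitian, so the remainder shifts the eigenvalues of $M(T_0,0)$ by at most a constant times its norm. This gives the matching lower bound.

## References

1. F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
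2. M. Bukov and M. Heyl, Phys. Rev. B **86**, 054304 (2012).
3. S. Fazzini, P. Chudzinski, C. Dauer, I. Schneider, and S. Eggert, Phys. Rev. Lett. **126**, 243401 (2021).
4. S. Datta, B. Lapierre, P. Moosavi, and A. Tiwari, SciPost Phys. **14**, 108 (2023).
5. Á. Bácsi, C. P. Moca, and B. Dóra, Phys. Rev. Lett. **124**, 136401 (2020).
6. Q. Tang, R. Barad, and X. Wen, arXiv:2606.19465.
7. Z.-X. Lin, B. Lapierre, P. Moosavi, and S. Ryu, Phys. Rev. B **111**, 165131 (2025), arXiv:2502.04443.
8. V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975).
9. R. Krechetnikov and J. E. Marsden, Rev. Mod. Phys. **79**, 519 (2007).
10. V. P. Flynn, E. Cobanera, and L. Viola, arXiv:2003.03405.
11. A. Pocklington, Y.-X. Wang, and A. A. Clerk, Phys. Rev. Lett. **130**, 123602 (2023).
12. U. Boscain, SIAM J. Control Optim. **41**, 89 (2002).
13. A. A. Agrachev and M. Motta, arXiv:2312.11317.
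14. I. D. Morris, arXiv:2510.08074.
15. J. Bochi and I. D. Morris, arXiv:2601.05863.
16. N. E. Barabanov, Autom. Remote Control **49**, 152 (1988).
17. F. Wirth, Linear Algebra Appl. **342**, 17 (2002).
18. V. Bangert, Dynamics Reported **1**, 1 (1988).
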